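\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\bom}{\overline\omega}
\newcommand{\K}{\mathcal K}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Ao}{\mathring A}
\DeclareMathOperator{\tr}{tr}

\title{Cartan's tensor and the fundamental form of (2,5)-distributions:\\ a short proof that they coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I.~Zelenko proved that Cartan's tensor of a distribution with small growth vector $(2,3,5)$ equals $-35$ times its tangential fundamental form, an invariant defined through the Jacobi curves of abnormal extremals. We give a short proof which starts from the definitions of the two invariants. Contracting Cartan's structure equations with one vector field shows that the Jacobi equation of an abnormal extremal is $y^{(4)}+A_1y=0$, where $A_1$ is the value of Cartan's tensor on the velocity. The factor $-35$ then comes from the first two terms of the Taylor expansion of a $2\times2$ Wronskian.
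\end{abstract}

\section{Introduction}

Let $D$ be a $(2,5)$-distribution, that is, a smooth rank $2$ subbundle of the tangent bundle of a $5$-dimensional manifold $M$. Put $D^2=D+[D,D]$ and $D^3=D^2+[D,D^2]$. We assume throughout that the small growth vector $(\dim D,\dim D^2,\dim D^3)$ equals $(2,3,5)$ at every point.

Two constructions attach a quartic form to each plane $D(q)$. E.~Cartan \cite{cartan} found the first one, $\mathcal F_q$, among the structure functions of a canonical coframe on a $14$-dimensional bundle over $M$. I.~Zelenko \cite{zelvar} obtained the second one, the tangential fundamental form $\Ao_q$, by applying the theory of Jacobi curves \cite{jac1,jac2} to the abnormal extremals of $D$. In \cite{zelcart} he proved that $\mathcal F_q=-35\Ao_q$. His proof uses the canonical moving frame of a rank $1$ curve in a Lagrange Grassmannian to express $\Ao_q$ through the structural functions of an arbitrary adapted frame on $M$. This expression is then specialized to a section of Cartan's bundle and compared with $\mathcal F_q$ by a long calculation.

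Here we take no section. We stay on Cartan's bundle and follow the flow of one vector field of the canonical frame. Along this flow the structure equations reduce to the scalar equation $y^{(4)}+A_1y=0$, and the Jacobi curve becomes the curve of spaces of solutions with a double zero. Its fundamental form can be computed directly from the definition. No moving frame of the Jacobi curve, no formula in structural functions and no representation theory is needed, and all calculations are displayed. From \cite{cartan,jac1,zelvar,zelcart} we take only the constructions needed to state the theorem. The formula of \cite{zelcart} for an arbitrary adapted frame, which has its own uses, is bypassed and not reproved.

Several ideas used below have earlier sources. The relation of Jacobi curves of $(2,5)$-distributions to linear fourth order equations and their Wilczynski invariants is explained by Agrachev and Zelenko \cite{nur} and by Doubrov and Zelenko \cite{dz}; both papers refer to \cite{zelcart} for the link with Cartan's tensor. The equation $y^{(4)}+ay=0$ is the classical Laguerre--Forsyth form in the self-dual case, and Hwang and The \cite{ht} use it in this setting. For distributions with an infinitesimal symmetry, Makhmali and Sagerschnig \cite{ms} relate Cartan's tensor to invariants of a variational fourth order equation. Bryant and Hsu \cite{bh} studied abnormal curves of $(2,5)$-distributions by means of adapted coframes, and projecting flow lines of a canonical frame is the standard way to produce distinguished curves \cite{csz}. The determinant formula \eqref{logdet} goes back to \cite{jac1}. Our contribution is the observation that Cartan's coframe already gives the Jacobi equation in Laguerre--Forsyth form, with coefficient $A_1$, and the resulting proof.

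Sections \ref{secfund} and \ref{seccartan} recall the two invariants, and the theorem is stated at the end of Section \ref{seccartan}. In Section \ref{secode} we compute the fundamental form associated with the equation $y^{(4)}+ay=0$. In Section \ref{secproof} we prove the theorem.

\section{The fundamental form}\label{secfund}

This section contains only definitions. They are those of \cite{jac1,zelvar}, with the normalizations of \cite[Section 2]{zelcart}.

\medskip
{\bf 2.1 Jacobi curves.}
Let $\pi:T^*M\to M$ be the projection, $\varsigma_\lambda=\lambda\circ\pi_*$ the Liouville form, and $\sigma=-d\varsigma$. The Euler field $\vec e$, which generates the homotheties of the fibers, satisfies $\sigma(\vec e,\cdot)=-\varsigma$. Denote by $\Sigma$ the annihilator $(D^2)^\perp$ without its zero section, so that $\dim\Sigma=7$. The kernel of $\sigma|_\Sigma$ is a line field. Its integral curves are the {\it characteristic curves}, or {\it abnormal extremals}, of $D$. For $\lambda\in\Sigma$ put
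\begin{equation}\label{J}
\mathcal J(\lambda)=\{\xi\in T_\lambda\Sigma:\ \pi_*\xi\in D\}.
\end{equation}

\begin{remark}{\rm
In \cite{zelcart} this space is written as
$\bigl(\ker\pi_*+\ker\sigma|_{D^\perp}(\lambda)\bigr)\cap T_\lambda\Sigma$. The two descriptions agree. Indeed, let $X_1,X_2$ be a local basis of $D$ and $u_i(\lambda)=\lambda(X_i)$. The Hamiltonian vectors $\vec u_1,\vec u_2$ span the skew-orthogonal complement of $T_\lambda D^\perp$. They are tangent to $D^\perp$ at $\lambda\in\Sigma$, because $\lambda([X_1,X_2])=0$. So they span $\ker\sigma|_{D^\perp}(\lambda)$, which therefore projects onto $D$.} $\Box$
\end{remark}

Let $\gamma$ be a short segment of a characteristic curve, and let $\phi$ be the projection of a small neighborhood of $\gamma$ in $\Sigma$ onto the $6$-dimensional space $N$ of characteristic curves of this neighborhood. Then $\sigma|_\Sigma=\phi^*\bar\sigma$ for a symplectic form $\bar\sigma$ on $N$. Since homotheties permute characteristic curves, the line $E=\mathbb R\,\phi_*\vec e(\lambda)\subset T_\gamma N$ is the same for all $\lambda\in\gamma$. Let $E^\angle$ be its skew-orthogonal complement. The {\it reduced Jacobi curve} of $\gamma$ is the curve of planes
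\[
\widetilde J_\gamma(\lambda)=\phi_*\mathcal J(\lambda)/E,\qquad\lambda\in\gamma,
\]
in the $4$-dimensional symplectic space $W_\gamma=E^\angle/E$.

\medskip
{\bf 2.2 The fundamental form of a curve of planes.}
Let $\Lambda(t)$ be a smooth curve of planes in a $4$-dimensional vector space. Locally, in suitable linear coordinates, $\Lambda(t)=\{(x,S_tx):x\in\mathbb R^2\}$. The curve has {\it constant weight} $k$ if, for each $s$, the function $t\mapsto\det(S_t-S_s)$ vanishes to order exactly $k$ at $t=s$. In that case $\Lambda(s)$ and $\Lambda(t)$ are transversal for close $s\ne t$. Write $\langle\Lambda(s),\Lambda(\tau),\Lambda(t)\rangle$ for the linear map $\Lambda(s)\to\Lambda(t)$ whose graph is $\Lambda(\tau)$, and set
\[
R(s,t)=\frac{d}{d\tau}\Big|_{\tau=s}\langle\Lambda(s),\Lambda(\tau),\Lambda(t)\rangle .
\]
The {\it generating function} $g$ is defined by
\begin{equation}\label{g}
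\tr\bigl(R(t,s)R(s,t)\bigr)=-\frac{k}{(t-s)^2}-g(s,t),
\end{equation}
and it extends smoothly to the diagonal. The parameter $t$ is {\it projective} if $g(t,t)\equiv0$. The {\it fundamental form} of the curve is the quartic differential given, in any projective parameter, by
\begin{equation}\label{A}
\mathcal A=\frac12\,\frac{\partial^2g}{\partial t^2}(s,t)\Big|_{s=t}\,(dt)^4 .
\end{equation}
It does not depend on the projective parameter chosen \cite{jac1}. Note that the definition involves only the linear structure of the ambient space.

\medskip
{\bf 2.3 The tangential fundamental form.}
Given a nonzero $v\in D(q)$, choose a characteristic curve $\gamma(t)$ with $\pi(\gamma(0))=q$ and $\pi_*\dot\gamma(0)=v$. Let $\mathcal A$ be the fundamental form of $\widetilde J_\gamma$, regarded as a differential on $\gamma$. The {\it tangential fundamental form} of $D$ at $q$ is
\begin{equation}\label{tang}
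\Ao_q(v)=\mathcal A(\dot\gamma(0)),\qquad \Ao_q(0)=0 .
\end{equation}
The germ of $\gamma$ is unique up to homothety and reparametrization, so its choice does not matter.

\section{Cartan's tensor}\label{seccartan}

In \cite[Chapter VI]{cartan} Cartan constructs a $14$-dimensional bundle $\mathcal P:\K\to M$ with a coframe
\begin{equation}\label{coframe}
\om_1,\dots,\om_5,\ \bom_1,\dots,\bom_7,\ \chi_1,\chi_2 .
\end{equation}
We quote its properties in the notation of \cite[Section 3]{zelcart}, where the bundle is called $\K_1(M)$. A point $Q\in\K$ over $q$ determines a basis $\om_1^Q,\dots,\om_5^Q$ of $T_q^*M$ such that $\om_i=\om_i^Q\circ\mathcal P_*$ at $Q$, and
\[
D(q)=\{\om_1^Q=\om_2^Q=\om_3^Q=0\}.
\]
The bases which occur are the values of all local coframes adapted to $D$ in this sense which satisfy, for some $1$-forms $\bom_j$, the equations
\begin{equation}\label{str1}
\begin{aligned}
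d\om_1&=\om_1\wedge(2\bom_1+\bom_4)+\om_2\wedge\bom_2+\om_3\wedge\om_4,\\
d\om_2&=\om_1\wedge\bom_3+\om_2\wedge(\bom_1+2\bom_4)+\om_3\wedge\om_5,\\
d\om_3&=\om_1\wedge\bom_5+\om_2\wedge\bom_6+\om_3\wedge(\bom_1+\bom_4)+\om_4\wedge\om_5,\\
d\om_4&=\om_1\wedge\bom_7+\tfrac43\om_3\wedge\bom_6+\om_4\wedge\bom_1+\om_5\wedge\bom_2,\\
d\om_5&=\om_2\wedge\bom_7-\tfrac43\om_3\wedge\bom_5+\om_4\wedge\bom_3+\om_5\wedge\bom_4 .
\end{aligned}
\end{equation}
The coframe \eqref{coframe} satisfies \eqref{str1} on $\K$. It also satisfies the following equations \cite[(VI.8)]{cartan}, which define functions $A_i$ and $B_i$ on $\K$:
\begin{equation}\label{str2}
\begin{aligned}
d\bom_3={}&\bom_3\wedge(\bom_4-\bom_1)-\om_5\wedge\bom_5+\om_2\wedge\chi_1\\
&-\om_1\wedge(B_1\om_3+A_1\om_4+A_2\om_5),\\
d\bom_2={}&\bom_2\wedge(\bom_1-\bom_4)-\om_4\wedge\bom_6+\om_1\wedge\chi_2\\
&+\om_2\wedge(B_4\om_3+A_4\om_4+A_5\om_5),\\
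d(\bom_1-\bom_4)={}&2\bom_3\wedge\bom_2-\om_4\wedge\bom_5+\om_5\wedge\bom_6+\om_1\wedge\chi_1-\om_2\wedge\chi_2\\
&+3\om_1\wedge(B_2\om_3+A_2\om_4+A_3\om_5)\\
&+3\om_2\wedge(B_3\om_3+A_3\om_4+A_4\om_5).
\end{aligned}
\end{equation}
{\it Cartan's tensor} $\mathcal F_q$ is the restriction to $D(q)$ of the quartic
\begin{equation}\label{F}
A_1\om_4^4+4A_2\om_4^3\om_5+6A_3\om_4^2\om_5^2+4A_4\om_4\om_5^3+A_5\om_5^4,
\end{equation}
evaluated at a point $Q$ over $q$. As Cartan shows, it is the same for all such $Q$.

\begin{remark}\label{gl2}{\rm
As $Q$ runs over the fiber, $(\om_4^Q,\om_5^Q)$ runs over all bases of $D(q)^*$. Indeed, let $G\in GL_2(\mathbb R)$ and $\delta=\det G$. Multiply the column $(\om_4,\om_5)^T$ by $G$, the form $\om_3$ by $\delta$, and the column $(\om_1,\om_2)^T$ by $\delta G$. Then \eqref{str1} still holds, with
$\left(\begin{smallmatrix}\bom_1&\bom_2\\ \bom_3&\bom_4\end{smallmatrix}\right)$
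conjugated by $G$, the row $(\bom_5,\bom_6)$ multiplied by $G^{-1}$, and $\bom_7$ divided by $\delta$.} $\Box$
\end{remark}

\begin{theor}[Zelenko {\cite[Theorem 2]{zelcart}}]\label{main}
Let $D$ be a $(2,5)$-distribution on $M$ with small growth vector $(2,3,5)$. Then
\[
\mathcal F_q=-35\,\Ao_q\qquad\text{for every }q\in M.
\]
\end{theor}

\section{The fundamental form of the equation $y^{(4)}+ay=0$}\label{secode}

\begin{lemma}\label{ode}
Let $a(t)$ be a smooth function on an interval. In the space of solutions of $y^{(4)}+ay=0$ consider the planes
\[
\Lambda(t)=\{y:\ y(t)=y'(t)=0\}.
\]
The curve $\Lambda$ has constant weight $4$, the parameter $t$ is projective, and
\[
\mathcal A=-\frac{a(t)}{35}\,(dt)^4 .
\]
\end{lemma}

{\bf Proof.} Take coordinates $(x,z)$ on the solution space in which $\Lambda(t)=\{z=S_tx\}$, and use $x$ as a coordinate on each plane. The map $\langle\Lambda(s),\Lambda(\tau),\Lambda(t)\rangle$ has the matrix $(S_t-S_\tau)^{-1}(S_\tau-S_s)$. Hence $R(s,t)=(S_t-S_s)^{-1}\dot S_s$, and
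\begin{equation}\label{logdet}
\begin{aligned}
-\tr\bigl(R(t,s)R(s,t)\bigr)&=\tr\bigl((S_t-S_s)^{-1}\dot S_t\,(S_t-S_s)^{-1}\dot S_s\bigr)\\
&=\partial_s\partial_t\log|\det(S_t-S_s)| .
\end{aligned}
\end{equation}

Put $h=t-s$, and let $O(h^n)$ stand for $h^n$ times a smooth function of $(s,t)$. The plane $\Lambda(s)$ is spanned by the solutions $p=h^2+O(h^4)$ and $r=h^3+O(h^4)$. Integrating $y^{(4)}=-ay$ four times gives
\[
p=h^2-\frac{a(s)}{360}h^6+O(h^7),\qquad r=h^3-\frac{a(s)}{840}h^7+O(h^8).
\]
Their Wronskian is therefore
\begin{equation}\label{wr}
\begin{aligned}
w(s,t)=pr'-p'r&=h^4+\Bigl(\frac3{360}-\frac5{840}\Bigr)a(s)h^8+O(h^9)\\
&=h^4\Bigl(1+\frac{a(s)}{420}h^4+O(h^5)\Bigr).
\end{aligned}
\end{equation}

The map $y\mapsto(y(t),y'(t))$ has kernel $\Lambda(t)$, so it has the form $(x,z)\mapsto V_t(S_tx-z)$ with $V_t$ invertible. If $U_s$ is the invertible matrix of $x$-coordinates of $p$ and $r$, then
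\[
w(s,t)=\det V_t\,\det(S_t-S_s)\,\det U_s .
\]
Thus the weight is $4$, and the determinant in \eqref{logdet} may be replaced by $w$. Since $\partial_s\partial_t\log h^4=4/h^2$, formulas \eqref{g}, \eqref{logdet} and \eqref{wr} give
\[
g(s,t)=\partial_s\partial_t\Bigl(\frac{a(s)}{420}h^4+O(h^5)\Bigr)=-\frac{a(s)}{35}h^2+O(h^3).
\]
So $g(t,t)\equiv0$, and \eqref{A} gives the stated value of $\mathcal A$. $\Box$

\section{Proof of Theorem \ref{main}}\label{secproof}

Fix a nonzero $v\in D(q)$. By Remark \ref{gl2} there is a point $Q$ over $q$ with $\om_4^Q(v)=1$ and $\om_5^Q(v)=0$. By \eqref{F},
\begin{equation}\label{FA1}
\mathcal F_q(v)=A_1(Q).
\end{equation}
Let $X$ be the vector field on $\K$ on which $\om_4$ equals $1$ and the other thirteen forms \eqref{coframe} vanish. Then $\mathcal P_*X$ is nowhere zero, and $\mathcal P_*X(Q)=v$. For small $t$ put $Q_t=e^{tX}Q$ and $a(t)=A_1(Q_t)$.

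\medskip
{\bf 5.1 The Jacobi equation.}
Each form \eqref{coframe} is constant on $X$, so its Lie derivative along $X$ is the contraction of its differential with $X$. Only the terms containing $\om_4$ contribute. From \eqref{str1} and the first equation of \eqref{str2} we read off $\Lie_X\om_2=i_Xd\om_2=0$ and
\begin{equation}\label{lie}
\Lie_X\om_1=-\om_3,\qquad \Lie_X\om_3=\om_5,\qquad \Lie_X\om_5=\bom_3,\qquad \Lie_X\bom_3=A_1\om_1 .
\end{equation}
Let $L\subset T_Q\K$ be the hyperplane $\om_2=0$. For $Y\in L$ put
\[
Y_t=(e^{tX})_*Y,\qquad y_Y(t)=\om_1(Y_t).
\]
Since $\Lie_X\om_2=0$, the vectors $Y_t$ fill the hyperplane $\om_2=0$ at $Q_t$. By \eqref{lie},
\begin{equation}\label{jet}
y_Y'=-\om_3(Y_t),\qquad y_Y''=-\om_5(Y_t),\qquad y_Y'''=-\bom_3(Y_t),\qquad y_Y^{(4)}=-a\,y_Y .
\end{equation}
The forms $\om_1,\om_3,\om_5,\bom_3$ are linearly independent on $L$. Hence $Y\mapsto y_Y$ maps $L$ onto the space of solutions of $y^{(4)}+ay=0$, with kernel
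\[
L_0=\{Y\in L:\ \om_1(Y)=\om_3(Y)=\om_5(Y)=\bom_3(Y)=0\}.
\]

\medskip
{\bf 5.2 The abnormal extremal.}
By \eqref{str1}, $d\om_2\equiv0$ modulo $\om_1,\om_2,\om_3$. So for every $Q'\in\K$ the covector $\om_2^{Q'}$ annihilates $D^2$, and we obtain a map
\[
\Psi:\K\to\Sigma,\qquad \Psi(Q')=\om_2^{Q'} .
\]
By the definition of the Liouville form, $\Psi^*\varsigma=\om_2$, and so $\Psi^*\sigma=-d\om_2$. In particular $\ker\Psi_*\subset\ker d\om_2$. This inclusion is strict, because $X\in\ker d\om_2$ while $\pi_*\Psi_*X=\mathcal P_*X\neq0$. The second equation of \eqref{str1} shows that $d\om_2$ has rank $6$, so $\Psi_*$ has rank at least $7=\dim\Sigma$. Thus $\Psi$ is a submersion, and $\Psi_*X$ spans the kernel of $\sigma|_\Sigma$. It follows that $\gamma(t)=\Psi(Q_t)$ is a characteristic curve with $\pi_*\dot\gamma(0)=v$.

\medskip
{\bf 5.3 The Jacobi curve.}
Near $Q$ consider the submersion $\Phi=\phi\circ\Psi$ to $N$. It is constant along the flow lines of $X$, so $\Phi_*Y_t=\Phi_*Y$. For $Y\in T_Q\K$ we have
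\[
\bar\sigma(\phi_*\vec e,\Phi_*Y)=\sigma(\vec e,\Psi_*Y)=-\om_2(Y).
\]
Hence $\Phi_*$ maps $L$ onto $E^\angle$ and induces a surjection $\kappa:L\to W_\gamma$. The pullback under $\kappa$ of the symplectic form of $W_\gamma$ is
\[
-d\om_2|_L=-(\om_1\wedge\bom_3+\om_3\wedge\om_5)|_L .
\]
A symplectic form is nondegenerate, so $\ker\kappa$ is the kernel of this $2$-form, which is $L_0$. Therefore $\kappa(Y)\mapsto y_Y$ is a well-defined linear isomorphism of $W_\gamma$ onto the space of solutions of $y^{(4)}+ay=0$.

Since $\Psi$ is a submersion and $\pi\circ\Psi=\mathcal P$, the space $\mathcal J(\gamma(t))$ defined by \eqref{J} is the image under $\Psi_*$ of the subspace $\{\om_1=\om_2=\om_3=0\}$ of $T_{Q_t}\K$. By \eqref{jet}, this subspace consists of the vectors $Y_t$ with $Y\in L$ and $y_Y(t)=y_Y'(t)=0$. As $\Phi_*Y_t=\Phi_*Y$, we get
\[
\widetilde J_\gamma(\gamma(t))=\{\kappa(Y):\ Y\in L,\ y_Y(t)=y_Y'(t)=0\}.
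\]
So our isomorphism carries the reduced Jacobi curve to the curve $\Lambda(t)$ of Lemma \ref{ode}. That lemma, together with \eqref{tang} and \eqref{FA1}, gives
\[
\Ao_q(v)=-\frac{a(0)}{35}=-\frac{A_1(Q)}{35}=-\frac{\mathcal F_q(v)}{35}.
\]
Theorem \ref{main} is proved. $\Box$

\begin{remark}{\rm
The proof does not assume that the reduced Jacobi curves have constant weight $4$, or that $\Ao_q$ is a polynomial. These results of \cite{zelvar} follow from it. It also shows that the time of the flow of $X$ is a projective parameter on the abnormal extremal.} $\Box$
\end{remark}

\end{document}
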